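\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\epsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\begin{center}
{\large Decoupling of replicas at the critical point\\ of the random field Ising model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Near six dimensions, the dimensional reduction fixed point of the random field Ising model is now regarded as stable against replica symmetric couplings. We show that it is unstable, for arbitrarily small $\e=6-d>0$, against a perturbation which breaks replica symmetry. The eigenvalue is $2\eta+(\zeta(3)+5/24)\e^4/81$ at four-loop order. The flow ends at a stable fixed point where different groups of replicas are independent. For the lattice model, in any dimension and at any temperature, we prove that this decoupling occurs if and only if the Schwartz--Soffer ratio tends to zero. It therefore occurs at every critical point with $\bar\eta<2\eta$, and in particular wherever dimensional reduction holds with $\eta>0$. It cannot occur while the disconnected susceptibility is finite.
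\end{abstract}

\section{Introduction}

In their study of the replicated field theory of the random field Ising model, Br\'ezin and De Dominicis \cite{BDD} drew two conclusions from the attraction between distinct replicas:\\
(i) the fixed point responsible for dimensional reduction \cite{AIM,PS} is unstable in $d=6-\e$, and no stable one takes its place;\\
(ii) replica symmetry is already broken in the paramagnetic phase, as proposed in \cite{MY}.

Neither conclusion has survived in that form. The extra quartic couplings of \cite{BDD} are irrelevant near six dimensions \cite{F,KRT}. Feldman suggested that operators of very high degree might be relevant instead \cite{F}, but the current analyses find a stable fixed point down to $d\simeq4.2$--$4.7$ \cite{KRT} or $d\simeq5.1$ \cite{TTB}. As for (ii), the spin glass susceptibility is bounded by the ferromagnetic one \cite{KRZ}, and the overlap is self-averaging for almost all values of the parameters \cite{Ch}.

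In these works all replicas feel the same random field. Here we break their symmetry explicitly. We take several copies $\alpha$ of the system, with Gaussian fields
\be\label{cov}
\overline{h_\alpha(x)h_\beta(y)}=\Delta\,c_{\alpha\beta}\,\delta(x-y),\qquad c_{\alpha\alpha}=1,\quad 0\le c_{\alpha\beta}\le1 ,
\ee
and ask whether the symmetric point $c_{\alpha\beta}=1$ is stable. It is not. The deviation $1-c_{\alpha\beta}$ grows with the length scale as $L^\lambda$, where
\be\label{main1}
\lambda=\frac{\e^2}{27}+\frac{109\,\e^3}{2916}+\Big(\frac{8027}{314928}-\frac{5\zeta(3)}{243}\Big)\e^4+O(\e^5).
\ee
We follow the flow to its stable end point, and we show that it is driven by the pair attraction of \cite{BDD}.

The instability does not rely on the $\e$-expansion. Let $\rho(c)$ be the correlation coefficient of the magnetizations of two lattice copies whose fields have correlation $c$. Let $\chi$ and $\chi_{\rm dis}$ be the connected and disconnected susceptibilities of one copy. We shall prove that
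\be\label{main2}
c\,w\ \le\ \rho(c)\ \le\ c\,w^{(1-c)/(1+c)},\qquad w=\frac{\Delta\chi^2}{\chi_{\rm dis}} .
\ee
The inequality $w\le1$ is that of Schwartz and Soffer \cite{SS}. At a critical point $w\sim L^{-(2\eta-\bar\eta)}$. Dimensional reduction gives $\bar\eta=\eta$, so that when $\eta>0$ it implies its own instability.

Sensitivity to a small change of the disorder is usually called chaos \cite{BM}. For this model it was studied by Alava and Rieger \cite{AR}, through domain wall arguments and ground states in $d=1,2$. Two-copy renormalization has been applied to pinned elastic systems by Le Doussal \cite{LD}. The first term of (\ref{main1}) can be read off a formula of \cite{F}, as we explain in section 4. The mathematical tool behind (\ref{main2}) is the Benjamini--Kalai--Schramm theorem \cite{BKS}, whose Gaussian form and converse are due to Keller, Mossel and Sen \cite{KMS}. Li and Wang \cite{LW} have recently used the latter to relate the noise sensitivity of a final outcome to a macroscopic response. To our knowledge the relevance of the perturbation (\ref{cov}) at this fixed point, its four-loop flow, and its equivalence with the vanishing of $w$ are new.

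\section{Power counting}

We replicate each copy $n\to0$ times and call $\alpha(a)$ the copy to which replica $a$ belongs. The average over the fields gives
\be
\beta H=\int d^dx\Big\{\sum_a\Big[\frac12(\nabla\phi_a)^2+\frac r2\phi_a^2+\frac u{4!}\phi_a^4\Big]-\frac\Delta2\sum_{ab}c_{\alpha(a)\alpha(b)}\phi_a\phi_b\Big\}.
\ee
If all off-diagonal $c_{\alpha\beta}$ are equal, the last term has the block form of one-step replica symmetry breaking.

As usual \cite{AIM,PS}, the dominant infrared diagrams are obtained by solving
\be\label{eom}
-\nabla^2\phi_\alpha+r\phi_\alpha+\frac u6\phi_\alpha^3=h_\alpha
\ee
as a sum of trees and then averaging over the fields. They are generated by the action
\be
\int d^dx\Big\{\sum_\alpha\omega_\alpha\Big(-\nabla^2\phi_\alpha+r\phi_\alpha+\frac u6\phi_\alpha^3\Big)-\frac\Delta2\sum_{\alpha\beta}c_{\alpha\beta}\,\omega_\alpha\omega_\beta\Big\},
\ee
together with a Jacobian which cancels the closed loops of response lines. At criticality the response line is $\delta_{\alpha\beta}/p^2$ and the correlation line is $\Delta c_{\alpha\beta}/p^4$.

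In six dimensions $\phi$ has dimension 1 and $\omega$ has dimension 3. A one-particle irreducible function with $E_\phi$ and $E_\omega$ legs therefore has the superficial degree of divergence
\be
6-3E_\omega-E_\phi .
\ee
Each of its diagrams consists of $E_\omega$ trees of response lines, whose leaves are external or paired by correlation lines. The tree rooted at $\omega_\alpha$ contains only vertices of copy $\alpha$. There are three cases.\\
(i) The functions with $E_\omega=0$ vanish.\\
(ii) Those with $E_\omega=1$ involve a single copy and do not depend on $c_{\alpha\beta}$.\\
(iii) Among those with $E_\omega\ge2$, only $\omega_\alpha\omega_\beta$ is superficially divergent, and its divergence is logarithmic.

The multi-replica quartic couplings of \cite{BDD} correspond to four legs with $E_\omega\ge2$. They have degree at most $-2$, in agreement with \cite{F,KRT}. The off-diagonal $c_{\alpha\beta}$ are marginal, and they are the only new parameters which need renormalization.

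\section{Renormalization of the replica matrix}

We use dimensional regularization and minimal subtraction. Each copy is renormalized, to all orders, like the pure model in $d-2$ dimensions \cite{PS}. Both $\phi$ and $\omega$ are rescaled by $Z^{1/2}$, and $\Delta$ needs no independent renormalization. Let $g$ be the dimensionless renormalized coupling associated with $u\Delta/(4\pi)^{d/2}$. Then
\be
\beta(g)=-\e g+3g^2+\cdots,\qquad \eta(g)=\mu\frac{d\ln Z}{d\mu},\qquad g^*=\frac\e3+O(\e^2).
\ee

Fix two copies, write $c=c_{\alpha\beta}$, and let $D_{\alpha\beta}(p)=\Delta c+\cdots$ be minus the irreducible $\omega_\alpha\omega_\beta$ function. The full correlation function $\overline{\phi_\alpha\phi_\beta}$ is $D_{\alpha\beta}$ multiplied by two full response functions. A diagram for $D_{\alpha\beta}$ is made of two trees joined by $k$ correlation lines, and is proportional to $c^k$. A tree with $V$ vertices has $2V+1$ leaves. Hence $k$ is odd, and the diagram is at least of order $g^{k-1}$. Apart from the bare term, $k=1$ is excluded by irreducibility. The renormalized correlation $q$ is thus defined by
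\be\label{ct}
Z\,c=q+\sum_{k=3,5,\dots}z_k(g,\e)\,q^k,\qquad z_k=O(g^{k-1}),
\ee
where the $z_k$ are sums of poles in $\e$.

For $c=1$ the two copies coincide. The counterterms of $D_{\alpha\beta}$ are then those of $D_{\alpha\alpha}$, and $q=1$. This gives the sum rule
\be\label{sumrule}
Z=1+\sum_k z_k,\qquad\text{so that}\qquad c=q+\sum_k\frac{z_k}{Z}\,(q^k-q).
\ee
Let $a_k(g)$ be the residue of the simple pole of $z_k$, and put $\gamma_k=-g\,da_k/dg$. We differentiate (\ref{sumrule}) with respect to $\ell=-\ln\mu$ at fixed bare parameters. The terms of order $\e^0$ give, to all orders in $g$,
\be\label{flow}
\frac{dq}{d\ell}=\sum_{k=3,5,\dots}\gamma_k(g)\,(q^k-q),\qquad \sum_k\gamma_k(g)=\eta(g).
\ee

Through three loops only $\gamma_3$ is present, and it must equal $\eta$. At four loops we need only $\gamma_5$. It is calculated in the appendix:
\be\label{g5}
\gamma_5=\Big(\frac{\zeta(3)}2+\frac5{48}\Big)g^4+O(g^5).
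\ee
At $g=g^*$ the flow becomes
\be\label{flow4}
\frac{dq}{d\ell}=-q\,(1-q^2)\,\big[\eta+\gamma_5\,q^2+O(\e^6)\big].
\ee
For small $\e$ there are exactly two fixed points in $0\le q\le1$.\\
(i) The replica symmetric point $q=1$ is unstable, with eigenvalue
\be\label{lambda}
\lambda=\sum_k(k-1)\gamma_k=2\eta+\Big(\zeta(3)+\frac5{24}\Big)\frac{\e^4}{81}+O(\e^5).
\ee
Equation (\ref{main1}) follows from the known expansion \cite{KS}
\be
\eta=\frac{\e^2}{54}+\frac{109\,\e^3}{5832}+\Big(\frac{7217}{629856}-\frac{4\zeta(3)}{243}\Big)\e^4+O(\e^5).
\ee
(ii) The point $q=0$, at which the copies are independent, is stable. By (\ref{flow}) its eigenvalue is $-\eta$ to all orders.

Through three loops the whole crossover is given by
\be
\frac1{q(\ell)^2}-1=\Big(\frac1{q(0)^2}-1\Big)e^{2\eta\ell}.
\ee
The running parameter is observable. The ratio of $\overline{\phi_\alpha\phi_\beta}$ to $\overline{\phi_\alpha\phi_\alpha}$ at momentum $p$ equals $D_{\alpha\beta}/D_{\alpha\alpha}$, which is $q\,[1+O(g^2)]$ at $\mu=p$. The copies therefore separate at a length proportional to $(1-c)^{-1/\lambda}$, beyond which this ratio decays as $p^\eta$. Each entry of $c_{\alpha\beta}$ obeys the same closed equation. Any correlation matrix with off-diagonal entries in $[0,1)$, for instance a hierarchical one with any number of steps, thus flows to the identity.

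The perturbation may be generated without any change of the random field. If the copies have different couplings $g_\alpha$ and $g_\beta$, the two-loop form of (\ref{ct}) is $(Z_\alpha Z_\beta)^{1/2}c=q-g_\alpha g_\beta q^3/12\e$, with $Z_\alpha=1-g_\alpha^2/12\e$. Hence
\be
\frac{dq}{d\ell}=-\frac{g_\alpha g_\beta}6\,q\,(1-q^2)-\frac{(g_\alpha-g_\beta)^2}{12}\,q .
\ee
The last term moves $q$ away from 1 while the couplings approach $g^*$. The first term then takes it to 0. The same sample, at two points of the critical surface with different $g$, has uncorrelated fluctuations at large distances.

\section{Attraction of a pair of replicas}

We now identify the origin of the positive sign of $\lambda$. Keep in $D_{\alpha\beta}$ only the diagram with three parallel lines, and leave the response lines bare. The Dyson equation for $C_{\alpha\beta}(x)=\overline{\phi_\alpha(0)\phi_\beta(x)}$ is then
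\be\label{dyson}
(\nabla^2)^2C_{\alpha\beta}=\Delta c\,\delta(x)+\frac{u^2}6\,C_{\alpha\beta}^3 .
\ee
A small change of $c$ near 1 changes $C_{\alpha\beta}$ by a function $\psi$. Away from the origin it satisfies $\hat h\psi=0$, where
\be
\hat h=(\nabla^2)^2-\frac{u^2}2\,C_{\alpha\alpha}(x)^2 .
\ee
With the bare $C_{\alpha\alpha}$ the potential is proportional to $-|x|^{8-2d}$. This is the form of the Bethe--Salpeter operator of \cite{BDD}.

In six dimensions $C_{\alpha\alpha}=\Delta/16\pi^3x^2$, and the potential is $-8g^2/x^4$. Rellich's inequality \cite{Re} reads $\int(\nabla^2\psi)^2\ge9\int\psi^2/x^4$ in this dimension, so there is no bound state for $g^2\le9/8$. Below six dimensions the bare potential has an additional factor $|x|^{2\e}$, which would eventually produce one. That factor is however the initial growth of the running $g^2$, which stops at $g^{*2}$.

The attraction changes the power law of the zero energy solution. Setting $\psi=|x|^{-2+\sigma}$ we find
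\be\label{ind}
\sigma(4-\sigma)(4-\sigma^2)=8g^2,\qquad \sigma\simeq\frac{g^2}2\simeq3\eta .
\ee
Field renormalization supplies the term $-\eta q$ of (\ref{flow}) and lowers the exponent to $3\eta-\eta$, in agreement with (\ref{lambda}). The attraction is thus too weak to bind two replicas, but strong enough to make their difference relevant.

There is an independent check at this order. Feldman \cite{F} computed the two-loop anomalous dimension of $\sum_{ab}(\phi_a-\phi_b)^{2j}$ for $j>1$. His formula, taken at $j=1$, gives $-\e^2/27=-\lambda$. At $j=1$ and $n=0$ the symmetric sum merely shifts $\Delta$. The eigenvalue is therefore seen only by perturbations which break the permutation symmetry.

\section{Instability}

We now leave perturbation theory. Consider Ising spins $s_x$ on a finite lattice, with couplings $J_{xy}\ge0$ such that $\sum_yJ_{xy}\le J$. The fields $h_x$ are independent centered Gaussian variables of variance $\Delta$, and the temperature is $T\ge0$. By the FKG inequality \cite{FKG}, $m_x=\langle s_x\rangle$ is a nondecreasing function of every $h_y$. Its mean response is $\chi_{xy}=\overline{m_xh_y}/\Delta\ge0$, by Gaussian integration by parts. For a nonzero weight $f\ge0$ define
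\be\label{defw}
M=\sum_xf_xm_x,\qquad w=\frac{\Delta}{\Var M}\sum_y\Big(\sum_xf_x\chi_{xy}\Big)^2 .
\ee
In a periodic box of side $L$ with $f=1$ this is $\Delta\chi^2/\chi_{\rm dis}$, where $\chi=\sum_y\chi_{xy}$ and $\chi_{\rm dis}=L^{-d}\Var M$. The second copy has the fields $h'=ch+\sqrt{1-c^2}\,\tilde h$, where $\tilde h$ is an independent sample. We put $\rho(c)=\Cov(M(h),M(h'))/\Var M$.

\medskip
\noindent(i) {\it For every such lattice, temperature and weight, and for $0\le c\le1$,}
\be\label{bound}
c\,w\le\rho(c)\le c\,w^{t},\qquad t=\frac{1-c}{1+c}.
\ee
We follow the semigroup route to the theorem of \cite{BKS,KMS}, due to Bouyrie \cite{Bo} and van Handel \cite{vH}. We give the argument in full because we need a bound which involves the variance of $M$ rather than its maximum.

Let $z=h/\sqrt\Delta$ and $F=(M-\overline M)/\sqrt{\Var M}$. Expand $F=\sum_{k\ge1}F_k$ in Hermite polynomials of total degree $k$, and put $w_k=\overline{F_k^2}$. Then $\sum_kw_k=1$ and $w_1=\sum_y(\overline{z_yF})^2=w$. Let $P_rF(z)$ be the average of $F(rz+\sqrt{1-r^2}\,\tilde z)$ over $\tilde z$. Since $P_rF_k=r^kF_k$,
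\be
\rho(c)=\sum_kw_kc^k ,
\ee
and the lower bound follows.

For $0<b<1$ set $\psi_y=b^{-1/2}\,\partial(P_{\sqrt b}F)/\partial z_y$. These functions are nonnegative, because $F$ is nondecreasing. Thus $\|\psi_y\|_1=\overline{\psi_y}=\overline{z_yF}$, where the norms refer to the Gaussian measure. The identity $\sum_y\overline{(\partial F_k/\partial z_y)^2}=kw_k$ gives the last two of the relations
\be\label{three}
\sum_y\|\psi_y\|_1^2=w,\qquad \sum_y\|\psi_y\|_2^2=\rho'(b),\qquad \sum_y\|P_{\sqrt c}\,\psi_y\|_2^2=\rho'(cb).
\ee
Nelson's hypercontractive inequality \cite{Ne}, followed by H\"older's inequality with $1/(1+c)=t+(1-t)/2$, gives
\be
\|P_{\sqrt c}\,\psi_y\|_2\le\|\psi_y\|_{1+c}\le\|\psi_y\|_1^{t}\,\|\psi_y\|_2^{1-t}.
\ee
We square, sum over $y$, and apply H\"older's inequality to the sum. By (\ref{three}) the result is $\rho'(cb)\le w^t\rho'(b)^{1-t}$. Integrating over $b$ and using concavity,
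\be
\frac{\rho(c)}c=\int_0^1\rho'(cb)\,db\le w^t\Big(\int_0^1\rho'(b)\,db\Big)^{1-t}=w^t .
\ee
This proves (\ref{bound}). Along any sequence of systems, and for any fixed $0<c<1$, we conclude that $\rho(c)\to0$ if and only if $w\to0$.

\medskip
\noindent(ii) {\it When $w\to0$ the block magnetizations of the two copies become independent.} Take $N$ weights whose ratios (\ref{defw}) are all at most $w$. Let $X_1,\dots,X_N$ be the corresponding magnetizations, centered and normalized to unit variance, and let $X'_i$ be those of the second copy. Let $\Phi$ and $\Psi$ be real functions with Lipschitz constant 1 in each argument. Then
\be\label{indep}
\big|\Cov\big(\Phi(X),\Psi(X')\big)\big|\le N^2w^t .
\ee
We use an argument of Newman \cite{New}. With $S=\sum X_i$ and $S'=\sum X_i'$, the four functions $S\pm\Phi$ and $S'\pm\Psi$ are nondecreasing in the independent variables $h,\tilde h$. Their covariances are therefore nonnegative \cite{FKG}. Adding these inequalities in pairs gives $|\Cov(\Phi,\Psi)|\le\Cov(S,S')$. The Cauchy--Schwarz inequality, applied to the Hermite expansion, gives $\Cov(X_i,X_j')\le\sqrt{\rho_i(c)\rho_j(c)}\le w^t$. This proves (\ref{indep}).

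The same proof applies if the $X'_j$ are replaced by normalized block sums of $h$, and the bound is then $N^2\sqrt w$. So when $w\to0$ the coarse-grained magnetization also becomes independent of the coarse-grained field of its own sample.

\medskip
\noindent(iii) {\it When $w\to0$ two replicas in the same field have the same block magnetization, relative to its sample-to-sample fluctuation.} We can write $m_x=\tanh[(h_x+b_x)/T]$, where $b_x$ does not depend on $h_x$ and $|b_x|\le J$. Hence $\chi_{xx}\ge\chi_0>0$, with $\chi_0$ independent of the volume. It follows that $f_y\le\chi_0^{-1}\sum_xf_x\chi_{xy}$, and
\be
\overline{\Big\langle\Big(\sum_xf_xs_x-M\Big)^2\Big\rangle}=T\sum_{xy}f_x\chi_{xy}f_y\le\frac{T\,w}{\Delta\chi_0}\Var M .
\ee
Thermal fluctuations are thus negligible, and (ii) holds for the spins as well as for their averages. The correlation coefficient of the block spins of two replicas tends to 1 if $c=1$, and to 0 for every $c<1$. The limits $c\to1$ and $L\to\infty$ do not commute.

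\medskip
\noindent(iv) {\it There is no such discontinuity when $\chi_{\rm dis}$ is finite.} Take translation invariant couplings on the infinite lattice, in the state with plus boundary conditions. Let $K_x(c)=\Cov(m_0(h),m_x(h'))$. The Hermite expansion shows that $K_x$ is continuous on $[0,1]$ and that $K_x(0)=0$. The bilinear form of the second relation in (\ref{three}) expresses $K_x'(c)$ as a sum of averages of products of nonnegative functions. Hence $0\le K_x(c)\le K_x(1)$. If $\chi_{\rm dis}=\sum_xK_x(1)$ is finite, then $\rho(c)$ tends for large cubes to $\sum_xK_x(c)/\chi_{\rm dis}$. By dominated convergence this tends to 1 as $c\to1$.

\medskip
At a critical point with $\chi\sim L^{2-\eta}$ and $\chi_{\rm dis}\sim L^{4-\bar\eta}$, the bound (\ref{bound}) becomes, for $0<c<1$,
\be
L^{-(2\eta-\bar\eta)}\ \lesssim\ \rho(c)\ \lesssim\ L^{-(2\eta-\bar\eta)(1-c)/(1+c)} .
\ee
The decay $L^{-\eta}$ found in section 3 saturates the lower bound. Published simulations \cite{Fy} are compatible with the dimensional reduction value $2\eta-\bar\eta\simeq0.036$ in $d=5$. They give $2\eta-\bar\eta\simeq0.03$ in $d=4$, where dimensional reduction fails. With these values the instability is present in both dimensions, although it develops slowly.

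Statements (i)--(iv) are rigorous. The vanishing of $w$ at the critical point of a given lattice model is an input to them, supplied by the $\e$-expansion or by simulations, and we have not proved it. The value (\ref{main1}) of $\lambda$ holds in the usual sense of the $\e$-expansion.

The attraction between replicas therefore does destabilize the dimensional reduction fixed point as soon as $d<6$. It does so without a glassy phase: at criticality an arbitrarily weak breaking of replica symmetry grows until the groups of replicas are independent, while each group keeps its critical exponents.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix: The cross-correlation at four-loop order}

We set $\Delta=1$ and write $G=1/p^2$, $C=1/p^4$. In dimension $d$, three parallel lines $1/p^{2\nu_i}$ with $\nu=\sum\nu_i$ give
\be\label{sun}
\frac{p^{2(d-\nu)}}{(4\pi)^d}\,\frac{\Gamma(\nu-d)}{\Gamma(3d/2-\nu)}\prod_{i=1}^3\frac{\Gamma(d/2-\nu_i)}{\Gamma(\nu_i)} .
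\ee
Euler's constant is absorbed into $g$, and we put $\mu=1$. The two-loop term of $D_{\alpha\beta}$ is $\frac16g^2q^3s\,p^{-2\e}$, where
\be
s=\frac{\Gamma(\e)\,\Gamma^3(1-\e/2)}{\Gamma(3-3\e/2)}\ \to\ \frac1{2\e}\Big(1+\frac{9\e}4+\cdots\Big).
\ee
Thus $z_3=-g^2/12\e$ and $\gamma_3=g^2/6$ at this order, which reproduces $\eta=\e^2/54$.

For the term in $g^4q^5$, each tree has two vertices and all five of its leaves are joined to the other tree. With $\varphi=G*h$, the second order term of $-u\phi^3/6$ in (\ref{eom}) is
\be
\frac{u^2}{12}\,\varphi^2(x)\int d^dx'\,G(x-x')\,\varphi^3(x').
\ee
Call $y,y'$ the corresponding vertices of the second tree. Of the $5!$ pairings, 12 have two lines between $x$ and $y$, 72 have one, and 36 have none. After division by $12^2$ the sum is $u^4q^5(\frac1{12}I_2+\frac12I_1+\frac14I_0)$, with the integrands
\begin{align}
I_2&:\quad G_{xx'}\,G_{yy'}\,C_{xy}^2\,C_{x'y'}^3,\nonumber\\
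I_1&:\quad G_{xx'}\,G_{yy'}\,C_{xy}\,C_{xy'}\,C_{x'y}\,C_{x'y'}^2,\\
I_0&:\quad G_{xx'}\,G_{yy'}\,C_{xy'}^2\,C_{x'y}^2\,C_{x'y'} .\nonumber
\end{align}
In the poles quoted below a factor $(4\pi)^{-d/2}$ per loop is left out, since it belongs to $g$.

The diagram $I_2$ is the two-loop diagram inserted into itself. By (\ref{sun}) it equals $s\,s'p^{-4\e}$, with
\be
s'=\frac{\Gamma(2\e)\,\Gamma^2(1-\e/2)\,\Gamma(1-3\e/2)}{\Gamma(3-5\e/2)\,\Gamma(2+\e)}\ \to\ \frac1{4\e}\Big(1+\frac{11\e}4+\cdots\Big).
\ee
After subtraction of its subdivergence,
\be\label{I2}
s\,s'p^{-4\e}-\frac s{2\e}\,p^{-2\e}=-\frac1{8\e^2}+\frac1{16\e}+\text{finite}.
\ee

The diagrams $I_1$ and $I_0$ have no subdivergence, by the power counting of section 2. If such an $l$-loop diagram diverges as $(4\pi)^{-3l}R\ln\Lambda$ in six dimensions, its pole is $R/l\e$. In six dimensions
\be\label{six}
G=\frac1{4\pi^3x^4},\quad C=G*G=\frac1{16\pi^3x^2},\quad C^2=\frac G{(4\pi)^3},\quad \int d^6x\,GC\simeq\frac{\ln\Lambda}{(4\pi)^3}.
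\ee
In $I_0$ the integrations over $x$ and over $y$ each give $C_{x'y'}/(4\pi)^3$. We are left with $(4\pi)^{-6}\int C^3=(4\pi)^{-12}\ln\Lambda$, so that $R_0=1$.

In $I_1$ we replace $C_{x'y'}^2$ by $G_{x'y'}/(4\pi)^3$. This leaves a tetrahedron with $G$ on the path $x,x',y',y$ and $C$ on the three other edges. In Schwinger parameters $t_e$ each line $C$ carries an extra factor $t_e$. A six-dimensional tetrahedron with $G$ on a spanning tree $\tau$ and $C$ elsewhere thus has the integrand
\be
U^{-3}\prod_{e\notin\tau}t_e,\qquad U=\sum_\tau\prod_{e\notin\tau}t_e .
\ee
The sum over $\tau$ is $U^{-2}$, which is the integrand of the ordinary tetrahedron in four dimensions. The pole of the latter is $4\zeta(3)/\e$ \cite{KS}, that is $R=12\zeta(3)$. The sixteen spanning trees are twelve paths and four stars, and therefore
\be
12R_1+4R_{\rm star}=12\zeta(3).
\ee
For a star we use the star--triangle identity
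\be
\int d^6x\,G_{x1}G_{x2}G_{x3}=(4\pi)^3\,C_{12}C_{23}C_{31}.
\ee
By (\ref{six}) the diagram becomes $(4\pi)^{-6}$ times a triangle of lines $G$, which is $(4\pi)^{-6}\int GC$. Hence $R_{\rm star}=1$ and $R_1=\zeta(3)-1/3$.

Collecting the three contributions,
\be
z_5=\frac{g^4}{96\,\e^2}-\frac{g^4}{4\e}\Big[\frac1{48}+\frac12\Big(\zeta(3)-\frac13\Big)+\frac14\Big]+O(g^5),
\ee
which gives (\ref{g5}).

The subtraction (\ref{I2}) can be checked in two ways. First, the double pole is the one required by the two-loop flow, namely the coefficient of $q^5$ in $q\,(1+g^2q^2/6\e)^{-1/2}$. Second, the term $1/48$ can be obtained without dimensional regularization. Put $C_{\alpha\beta}=v(\ln|x|)/16\pi^3x^2$ in (\ref{dyson}) at $d=6$. As in (\ref{ind}),
\be
16v'-4v''-4v'''+v''''=\tfrac83\,g^2v^3 ,
\ee
and iteration gives $v'=g^2v^3/6+g^4v^5/48+\cdots$.

\end{document}
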